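\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\lle}{\preccurlyeq}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\e{\varepsilon}\def\t{\theta}\def\k{\kappa}

\begin{document}
\title[Quadratic polynomials over the primes]{Fractional parts of quadratic polynomials over the primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker proved that $\|\a p^2+\b p+\g\|<p^{-37/210}$ for infinitely many primes $p$ whenever $\a$ is irrational and $\b,\g$ are real. We give a short, self-contained proof, in which $37/210$ may be replaced by any number less than $3/17$. The sieve consists of the single weight $2-\tau(n)/2$, and the numerical work can be done by hand.
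\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix real numbers $\a,\b,\g$ with $\a$ irrational, and put $f(x)=\a x^2+\b x+\g$. We are concerned with prime solutions of
\begin{equation}\label{eq:main}
\|f(p)\|<p^{-\rho},
\end{equation}
where $\|t\|$ is the distance from $t$ to the nearest integer.

\begin{thm}\label{thm1}
If $0<\rho<3/17$, then infinitely many primes $p$ satisfy \eqref{eq:main}. In particular this is true for $\rho=37/210$.
\end{thm}

The problem goes back to Vinogradov \cite{vin}. For $\b=0$ the exponents $1/8$, $3/20$ and $2/13$ (up to $\e$) are due to Ghosh \cite{ghosh}, to Baker and Harman \cite{bh}, and to Harman \cite{har}. For general $\b$, Baker reached $2/13$ in \cite{bak1} and $37/210$ in \cite{bak2}. For recent progress in higher degree see Hu \cite{hu}. Our exponent exceeds Baker's by less than $1/3570$; the purpose of this paper is to simplify the proof.

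The argument of \cite{bak2} uses major arc approximations to Weyl sums, a lemma of Birch and Davenport, Heath-Brown's identity, Iwaniec's linear sieve, a Buchstab decomposition with eighteen sums, and numerical integration. We need none of these. Apart from elementary tools, such as Dirichlet's approximation theorem and the divisor bound, we assume only the prime number theorem. Three changes make this possible.

The first concerns Type I sums (Section \ref{sec2}). As in \cite{bak1,bak2}, the task is to show that few integers $y$ have $\a y^2$ very close to a rational with small denominator. We observe that the multiples $vy$ of such a $y$ retain a weaker form of this property, and that they lie in a range long enough for Weyl's method to count them. This gives Type I information up to $N^{11/17}$, for arbitrary coefficients. The range in \cite[Lemma 8]{bak1} is $N^{1-5\rho/2}$, or about $N^{0.56}$, and \cite[Theorem 2]{bak2} extends it to at most about $N^{0.59}$ for coefficients that factorize. The homogeneity of $\a n^2$ has been exploited before, notably by Zaharescu \cite{zah} and in \cite[Section 2]{bak2}.

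The second concerns Type II sums (Section \ref{sec3}). The range here is that of \cite[Theorem 3]{bak2}, and Lemma \ref{lem3} with its proof is taken from \cite[Lemma 4]{bak2}. We show that one application of Cauchy's inequality then suffices, with no analysis of the large Weyl sums.

The third is the sieve (Sections \ref{sec4} and \ref{sec5}). We minorize the primes by $2-\tau(n)/2$, which is the sum of the first two terms of Linnik's identity \cite{lin}. This weight is applied, essentially, to the integers having no small prime factor and no divisor in the Type II range. Such a restriction is in the spirit of Ford and Maynard \cite{fm}. The proof of Lemma \ref{lem4} adapts the splitting argument, originating with Vinogradov, that underlies Harman's sieve \cite[Theorem 3.1]{har2}.

\subsection*{Notation}
Fix $\rho\in(0,3/17)$ and a number $\e$ with $0<\e<\min(1,3-17\rho)$. Let $a/N$ be a convergent to $\a$ with $N$ large, so that $(a,N)=1$ and $|\a-a/N|<N^{-2}$. Put
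\[
z=N^{1/17},\qquad L=z^{3-\e},\qquad S=z^6,\qquad \d=N^{-\rho}.
\]
Implied constants may depend on $\rho$ and $\e$. We write $A\lle B$ if $A\ll_\eta N^\eta B$ for every $\eta>0$. As usual $e(t)=e^{2\pi it}$, the letter $p$ denotes a prime, and $\tau$ is the divisor function. The notation $y\sim Y$ means $Y\le y<2Y$, and a sum over $m\le M$ runs over positive integers. Finally,
\[
W(\t,X)=\sup_{\lambda,\,I}\Big|\sum_{x\in I}e(\t x^2+\lambda x)\Big|,
\]
the supremum being over real $\lambda$ and intervals $I\subset[1,X]$.

\section{Type I sums}\label{sec2}

Our Type I estimate is as follows.

\begin{thm}\label{thm2}
Let $1\le Y\le z^{11}$, and for each $y\sim Y$ let $I(y)$ be a subinterval of $[1,N/y]$. Then
\[
T:=\sum_{\ell\le L}\ \sum_{y\sim Y}\Big|\sum_{x\in I(y)}e(\ell f(xy))\Big|\lle Nz^{-\e}.
\]
\end{thm}

We begin with a standard form of Weyl's inequality.

\begin{lem}\label{lem1}
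Let $1\le M,X\le N$. For every real $\t$ there is a positive integer $s$ such that
\begin{equation}\label{eq:weyl}
\sum_{m\le M}W(m\t,X)^2\lle MX+\min\Big(\frac{MX^2}s,\ \frac1{\|s\t\|}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:weyla}
\sum_{m\le M}W(m\a,X)^2\lle MX+N.
\end{equation}
\end{lem}

\begin{proof}
Squaring out and summing a geometric progression gives
\[
W(m\t,X)^2\ll X+\sum_{h\le X}\min(X,\|2hm\t\|^{-1}).
\]
Put $J=2MX$. By the divisor bound, the left side of \eqref{eq:weyl} is
\[
\lle J+\sum_{j\le J}\min(X,\|j\t\|^{-1}).
\]
Choose coprime integers $u,s$ with $1\le s\le2J$ and $|s\t-u|\le1/(2J)$. If $j\le J$ and $s\nmid j$, then $\|j\t\|\ge\frac12\|ju/s\|$. These $j$ therefore contribute $\ll(J/s+1)s\log 2s\lle J$. If $j=ks\le J$, then $\|j\t\|=k\|s\t\|$. These $j$ contribute $\lle\min(JX/s,\|s\t\|^{-1})$, and \eqref{eq:weyl} follows.

Now take $\t=\a$. If $s>N/2$, then $MX^2/s\le2MX$. If $s\le N/2$, then $\|s\a\|\ge1/N-s/N^2\ge1/(2N)$. Either way we obtain \eqref{eq:weyla}.
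\end{proof}

\begin{lem}\label{lem2}
Let $1\le K\le S$. The number of pairs of positive integers $s\le K$, $n\le2S^2$ with $\|s\a n^2\|\le1/S$ is $\lle KS$.
\end{lem}

\begin{proof}
Let $H=\lfloor S/2\rfloor$. The Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e(ht)$ is non-negative, and is $\gg S$ when $\|t\|\le1/S$. Hence the number of pairs is
\[
\ll KS+\frac1S\sum_{s\le K}\sum_{h\le S}W(hs\a,2S^2)
\lle KS+\frac1S\sum_{m\le KS}W(m\a,2S^2).
\]
By Cauchy's inequality and \eqref{eq:weyla}, the last sum over $m$ is $\lle(KS)^{1/2}(KS^3+N)^{1/2}$. This is $\ll KS^2$ because $N\le S^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $X=N/Y$, so that $X\ge S$. For $y\sim Y$ apply \eqref{eq:weyl} with $\t=\a y^2$ and $M=L$. Call the resulting integer $s_y$, and set
\[
K_y=\max\big(s_y,\ LX^2\|s_y\a y^2\|\big)\ge1.
\]
By Cauchy's inequality,
\begin{equation}\label{eq:T}
T^2\ll LY\sum_{y\sim Y}\sum_{\ell\le L}W(\ell\a y^2,X)^2
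\lle L^2N^2\Big(\frac1X+\frac1Y\sum_{y\sim Y}\frac1{K_y}\Big).
\end{equation}

For $1\le K\le S$, let $\mc E$ be the set of $y\sim Y$ with $K_y\le K$. We claim that
\begin{equation}\label{eq:E}
|\mc E|\lle KY/S.
\end{equation}
Put $V=S^2/Y\ge1$. If $y\in\mc E$ and $v$ is a positive integer with $v\le V$, then $s_y\le K$, $vy\le2S^2$, and
\[
\|s_y\a(vy)^2\|\le V^2\cdot\frac S{LX^2}=\frac{S^5}{LN^2}=z^{-7+\e}\le\frac1S.
\]
So $(s_y,vy)$ is one of the pairs counted in Lemma \ref{lem2}. A given pair $(s,n)$ arises from at most $\tau(n)$ choices of $(y,v)$. Thus $V|\mc E|\lle KS$, which is \eqref{eq:E}.

By \eqref{eq:E}, the $y$ with $K/2<K_y\le K$ contribute $\lle Y/S$ to $\sum1/K_y$ for each of $K=S,S/2,S/4,\dots$. Those with $K_y>S$ contribute $O(Y/S)$ trivially. Hence \eqref{eq:T} gives $T^2\lle L^2N^2/S=N^2z^{-2\e}$.
\end{proof}

\section{Type II sums}\label{sec3}

\begin{lem}\label{lem3}
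Let $1\le Y\le N$, and let $R(m)$ count the solutions of $\ell_1y_1^2-\ell_2y_2^2=m$ with $1\le\ell_i\le L$ and $y_i\sim Y$. Then
\[
R(0)\lle LY,\qquad\sum_{m\in\mb Z}R(m)^2\lle L^3Y^2.
\]
\end{lem}

\begin{proof}
The first estimate is immediate from the divisor bound. For the second, put $G(t)=\sum_{y\sim Y}e(y^2t)$ and $F(t)=\sum_{\ell\le L}G(\ell t)$. Then
\[
\sum_mR(m)^2=\int_0^1|F(t)|^4\,dt\le L\sum_{\ell\le L}\int_0^1|G(\ell t)|^2|F(t)|^2\,dt.
\]
The last sum over $\ell$ equals the number of solutions of
\[
\ell(y_1-y_2)(y_1+y_2)=\ell_3y_3^2-\ell_4y_4^2.
\]
There are $\ll LY\,R(0)\lle L^2Y^2$ solutions in which both sides vanish. In any other solution, the $O(L^2Y^2)$ possible choices on the right each leave $\lle1$ choices on the left.
\end{proof}

\begin{thm}\label{thm3}
Let $z^3\le Y\le z^5$, and let $a_x,b_y,c_\ell$ be complex numbers of modulus at most $1$. Then
\[
U:=\sum_{\ell\le L}c_\ell\sum_{y\sim Y}b_y\sum_{x\le N/y}a_x\,e(\ell f(xy))\lle Nz^{-\e/2}.
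\]
\end{thm}

\begin{proof}
Put $X=N/Y\ge z^{12}$. Apply Cauchy's inequality to the sum over $x\le X$ and expand the square. For given $\ell_1,\ell_2,y_1,y_2$, the variable $x$ runs over the interval $x\le N/\max(y_1,y_2)$, and the coefficient of $x^2$ in the phase is $(\ell_1y_1^2-\ell_2y_2^2)\a$. Therefore
\[
|U|^2\le X\sum_{|m|\le4LY^2}R(m)W(m\a,X).
\]
We take out the term $m=0$ and apply Cauchy's inequality to the rest. Since $W(-\t,X)=W(\t,X)$, Lemma \ref{lem3} and \eqref{eq:weyla} yield
\begin{align*}
|U|^2&\lle X^2LY+X(L^3Y^2)^{1/2}(LY^2X+N)^{1/2}\\
&\ll N^2\Big(\frac LY+\frac{L^2}{X^{1/2}}+\frac{L^{3/2}}{N^{1/2}}\Big)\ll N^2z^{-\e}.\qedhere
\end{align*}
\end{proof}

\section{Asymptotic formulae for sifted sums}\label{sec4}

Fix a smooth function $\phi:\mb R\to[0,1]$, supported in $(-1,1)$, with $\int\phi=1$. Put
\[
\psi(t)=\sum_{m\in\mb Z}\phi\Big(\frac{t+m}\d\Big),\qquad\Delta(n)=\psi(f(n))-\d.
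\]
Then $0\le\psi\le1$, and $\psi(t)=0$ unless $\|t\|<\d$. The Fourier coefficients of $\psi$ are $\d\widehat\phi(\d\ell)$. Since $\widehat\phi$ decays rapidly and $\d L$ is a fixed positive power of $N$, we have
\[
\Delta(n)=2\d\,\mathrm{Re}\sum_{\ell\le L}\widehat\phi(\d\ell)\,e(\ell f(n))+O(N^{-1}),
\qquad|\widehat\phi|\le1.
\]
Write $E=\d Nz^{-\e/2}$. After a dyadic division of the range of $y$, Theorems \ref{thm2} and \ref{thm3} give
\begin{gather}
\sum_{y\le z^{11}}\ \max_{I\subset[1,N/y]}\Big|\sum_{x\in I}\Delta(xy)\Big|\lle E,\label{eq:I}\\
\sum_{z^3\le y\le z^5}b_y\sum_{x\le N/y}a_x\Delta(xy)\lle E.\label{eq:II}
\end{gather}
Here $I$ denotes an interval, and $a_x,b_y$ are arbitrary subject to $|a_x|\le\tau(x)^3$, $|b_y|\le\tau(y)^3$.

To separate variables we use the following identity, valid for integers $1\le i,j\le N$:
\begin{equation}\label{eq:sep}
1_{i<j}=\int_0^1e(jt)\,e(-it)\sum_{m\le N}e(-mt)\,dt.
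\end{equation}
Its use costs a factor $\int_0^1|\sum_{m\le N}e(-mt)|\,dt\ll\log N$.

Let $\mc P$ be the set of primes in $[2,z^2)\cup[z^3,z^5]$, and let $\mc G$ be the set of $n\le N$ with no prime factor in $\mc P$. Let $\mc G_0$ consist of those $n\in\mc G$ of the form
\begin{equation}\label{eq:G0}
n=p_1p_2x,\qquad p_1<p_2<P^-(x),\qquad p_1p_2\le z^5,
\end{equation}
where $P^-(x)$ is the least prime factor of $x$, and $P^-(1)=N$. We shall work on the set
\[
\mc C=\mc G\setminus\mc G_0.
\]

\begin{lem}\label{lem4}
Let $\tau_1=1$ and $\tau_2=\tau$. For $\k=1,2$ we have
\[
\sum_{n\in\mc C}\tau_\k(n)\Delta(n)\lle E.
\]
\end{lem}

\begin{proof}
We treat $\mc G_0$ and $\mc G$ separately. The representation \eqref{eq:G0} is unique. In it, $y=p_1p_2$ lies in $[z^4,z^5]$ and $\tau_\k(n)=\tau_\k(x)\tau_\k(y)$. Apart from $xy\le N$, the only condition linking $x$ and $y$ is $p_2<P^-(x)$. We remove this by \eqref{eq:sep}, and \eqref{eq:II} shows that the sum over $\mc G_0$ is $\lle E$.

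For $\mc G$, list the primes of $\mc P$ as $q_1\ge q_2\ge\dots\ge q_Q$, writing each one $\k$ times. For $D\subset\{1,\dots,Q\}$ put $q_D=\prod_{i\in D}q_i$. Any integer $d$ equals $q_D$ for at most $\tau(d)$ sets $D$. Comparing coefficients in $\zeta(s)^\k\prod_{p\in\mc P}(1-p^{-s})^\k$, we find that
\begin{equation}\label{eq:leg}
\sum_{n\in\mc G}\tau_\k(n)\Delta(n)=\sum_D(-1)^{|D|}\sum_{m\le N/q_D}\tau_\k(m)\Delta(q_Dm).
\end{equation}

Consider first the terms with $q_D<z^3$. If $\k=1$, then \eqref{eq:I} applies with $y=q_D$. If $\k=2$, write $\tau(m)=\sum_{m_1m_2=m}1$ and separate the cases $m_1\le m_2$ and $m_2<m_1$. In each case put
\[
y=q_D\min(m_1,m_2)\le(q_DN)^{1/2}<z^{10}.
\]
Each $y$ arises from $\lle1$ choices of $D$ and the smaller factor, and for each choice the other factor runs over a subinterval of $[1,N/y]$. By \eqref{eq:I}, these terms contribute $\lle E$.

Now suppose that $q_D\ge z^3$. Let $\mc D$ be the family of sets $D_1$ such that $q_{D_1}\ge z^3$, but the product falls below $z^3$ when the largest index of $D_1$ is removed. Then $D$ is uniquely of the form
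\[
D=D_1\cup D_2,\qquad D_1\in\mc D,\qquad\max D_1<\min D_2,
\]
where $\min\emptyset=N$, and every such union has $q_D\ge z^3$. We claim that $q_{D_1}\le z^5$ for $D_1\in\mc D$. Let $i=\max D_1$. If $q_i<z^2$, then $q_{D_1}<z^3\cdot z^2$. Otherwise $z^3\le q_i\le z^5$; since $q_1,\dots,q_i$ are then all at least $z^3$, we must have $D_1=\{i\}$. This proves the claim.

Remove the condition $\max D_1<\min D_2$ by \eqref{eq:sep}, and put $y=q_{D_1}$, $x=q_{D_2}m$. We obtain sums of the form \eqref{eq:II} with $|b_y|\le\tau(y)$ and $|a_x|\le\sum_{d\mid x}\tau(d)\tau(x/d)\le\tau(x)^3$. So the remaining terms of \eqref{eq:leg} also contribute $\lle E$.
\end{proof}

\section{The lower bound sieve}\label{sec5}

Define
\[
w(n)=2-\tfrac12\tau(n).
\]
Then $w(p)=1$, and $w(n)\le0$ unless $n$ is $1$, a prime, or the square of a prime.

\begin{lem}\label{lem5}
For large $N$,
\[
\sum_{n\in\mc C}w(n)>\frac N{50\log N}.
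\]
\end{lem}

\begin{proof}
An element of $\mc C$ has at most eight prime factors, so $w$ is bounded on $\mc C$. Since $\sum_{p\ge z^2}N/p^2\ll N/z^2$, we may ignore the elements that are not squarefree, as well as $n=1$. The primes in $\mc C$ contribute $(1+o(1))N/\log N$, and products of two primes have weight $0$. There remain the squarefree $n\in\mc C$ with $r\ge3$ prime factors, which have weight $-(2^{r-1}-2)$.

Each prime factor of such an $n$ is either \emph{small}, lying in $[z^2,z^3)$, or \emph{large}, exceeding $z^5$. As $n\notin\mc G_0$, the product of any two of them exceeds $z^5$. Suppose that $j$ are small and $k$ are large, so that $r=j+k$. Let $\Omega(j,k)$ be the set of $(t_1,\dots,t_r)\in[2,3]^j\times[5,\infty)^k$ with
\[
t_1+\dots+t_r=17,\qquad t_i+t_{i'}\ge5\quad(i\ne i').
\]
The number of these $n$ is at most $(I(j,k)+o(1))N/\log N$, where
\begin{equation}\label{eq:Ijk}
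I(j,k)=\frac{17}{j!\,k!}\int_{\Omega(j,k)}\frac{dt_1\cdots dt_{r-1}}{t_1\cdots t_r}.
\end{equation}
To see this, discard the $n\le N/\log^2N$ and write $n=p_1\cdots p_r$ with the small primes first, which can be done in $j!\,k!$ ways. Put $p_i=z^{t_i}$ for $i<r$ and $t_r=17-t_1-\dots-t_{r-1}$. Then $(t_1,\dots,t_r)$ satisfies the inequalities defining $\Omega(j,k)$ up to $o(1)$. By the prime number theorem there are at most
\[
(1+o(1))\frac{17N}{p_1\cdots p_{r-1}\,t_r\log N}
\]
choices for $p_r$. Summing over $p_1,\dots,p_{r-1}$, again by the prime number theorem, gives \eqref{eq:Ijk}. It is therefore enough to prove that
\begin{equation}\label{eq:loss}
\sum_{j+k\ge3}(2^{j+k-1}-2)I(j,k)<0.98.
\end{equation}

If $j\ge2$, the second smallest of $t_1,\dots,t_j$ is at least $5/2$, and the two smallest have sum at least $5$ and product at least $6$. Hence
\begin{equation}\label{eq:small}
\tfrac52j\le t_1+\dots+t_j\le3j,\qquad t_1\cdots t_j\ge6\big(\tfrac52\big)^{j-2}.
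\end{equation}
Integrating over the value $u$ of the second smallest coordinate, we see that $(t_1,\dots,t_j)$ is confined to a set of volume
\begin{equation}\label{eq:vol}
j(j-1)\int_{5/2}^3(2u-5)(3-u)^{j-2}\,du=2^{1-j}.
\end{equation}
By \eqref{eq:small}, a non-empty $\Omega(j,k)$ with $j\ge2$ has $5j/2+5k\le17$, and has $j=6$ if $k=0$. For $j\le1$ we must have $k\le3$, and $\Omega(1,3)$ is a single point. So the only pairs contributing to \eqref{eq:loss} are $(1,2)$ and the six in the table below. For those six we bound the integral in \eqref{eq:Ijk} by the volume of the region of integration divided by a lower bound for $t_1\cdots t_r$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
(j,k)&2^{r-1}-2&j!\,k!&\text{volume}\le&t_1\cdots t_r\ge&\text{term in \eqref{eq:loss}}<\\\hline
(0,3)&2&6&2&175&0.065\\
(2,1)&2&2&1/2&66&0.129\\
(2,2)&6&4&5/6&180&0.119\\
(3,1)&6&6&1/4&120&0.036\\
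(4,1)&14&24&1/8&187&0.007\\
(6,0)&30&720&1&234&0.004
\end{array}
\]
The entries are obtained as follows.
\begin{itemize}
\item For $(0,3)$ the region is a right triangle with legs of length $2$, and the product is at least $5\cdot5\cdot7$.
\item For $k=1$ use \eqref{eq:small}, \eqref{eq:vol} and $t_r\ge17-3j$.
\item For $(2,2)$ the volume is the integral of $7-t_1-t_2$ over the triangle with vertices $(2,3)$, $(3,2)$, $(3,3)$, which is $5/6$. Also $t_1t_2\ge6$, and $t_3t_4\ge30$ because $t_3,t_4\ge5$ and $t_3+t_4\ge11$.
\item For $(6,0)$ the region lies in a unit cube, and \eqref{eq:small} applies.
\end{itemize}
The last column adds up to $0.360$.

For the pair $(1,2)$, carrying out the integration over $t_2$ gives
\[
I(1,2)=\int_2^3\frac{17}{t(17-t)}\log\frac{12-t}5\,dt.
\]
On $[2,3]$ we have $\log\frac{12-t}5\le\log2-\frac{t-2}{10}$ and $t(17-t)\le42$. Since $\log2<0.6932$ and $\log\frac{45}{28}<0.4745$, it follows that
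\[
I(1,2)\le\log2\,\log\frac{45}{28}-\frac{17}{42}\cdot\frac1{20}<0.309.
\]
Thus the sum in \eqref{eq:loss} is less than $0.360+2\times0.309=0.978$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $0\le\psi\le1$, the properties of $w$ noted above give
\begin{align*}
\#\{p\le N:\|f(p)\|<\d\}&\ge\sum_{n\in\mc C}w(n)\psi(f(n))-O(N^{1/2})\\
&=\d\sum_{n\in\mc C}w(n)+\sum_{n\in\mc C}w(n)\Delta(n)-O(N^{1/2}).
\end{align*}
By Lemma \ref{lem4}, the last two terms are $O(\d Nz^{-\e/3})$. Lemma \ref{lem5} now shows that
\[
\#\{p\le N:\|f(p)\|<N^{-\rho}\}\gg\frac{N^{1-\rho}}{\log N}.
\]
Every prime counted here satisfies \eqref{eq:main}. As $\a$ is irrational, $N$ may be taken arbitrarily large, so there are infinitely many such primes. Finally, $37/210<3/17$ because $37\cdot17=629<630$.
\end{proof}

\end{document}
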